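\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathcal P}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Polynomials with the same values over a prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\F_p[X]$ have degree $n\ge2$ and $n-1$ distinct critical values.
We show that if $p>4n^3$ then, among polynomials of degree at most $n$, the
multiset of values of $f$ on $\F_p$ determines $f$ up to an affine change of
variable. The classical argument, based on Weil's bound, needs $p$ of order
$n^4$. We also obtain a cubic threshold in Davenport's problem with
multiplicities for all pairs of polynomials of equal degree whose critical
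points have bounded multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $f$ over the prime field $\F_p$, let $N_f(c)$ be the number
of solutions in $\F_p$ of $f(X)=c$. The function $N_f$ is unchanged when $X$
is replaced by $aX+b$ with $a\ne0$, and it is natural to ask how else one can
have $N_f=N_g$. This is the version with multiplicities of Davenport's problem
on polynomials with equal value sets, which was studied by Fried~\cite{F1,F2}
and by Aitken, Fried and Holt~\cite{AFH}. It is also a question about the Weil
sums
\[
S(f):=\sum_{a\in\F_p}e^{2\pi i f(a)/p},
\]
because $N_f=N_g$ holds precisely when $S(f)=S(g)$. Related questions on
coincidences between exponential sums were treated by Fisher~\cite{Fi},
Wan~\cite{W}, and Kowalski and Soundararajan~\cite{KS}.

For large $p$ the answer is given by Galois theory. Let $f$ and $g$ be
nonconstant of degree less than $p$, and let $\Omega$ be the splitting field
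of $(f(X)-t)(g(X)-t)$ over $\F_p(t)$. The \emph{Frobenius coset} consists of
the elements of $\Gal(\Omega/\F_p(t))$ which act on the constants of $\Omega$
by $c\mapsto c^p$. Adapting a term from~\cite{AFH}, we call $f$ and $g$
\emph{isovalent} if every element of this coset fixes as many roots of
$f(X)-t$ as of $g(X)-t$. Isovalent polynomials take each value equally often
on $\F_p$, and on infinitely many of its extensions. The following converse is
a well-known consequence of Weil's bound.

\begin{thm}\label{weil}
There is an absolute constant $C$ such that, if $f,g\in\F_p[X]$ are
nonconstant of degree at most $n$, and $p>Cn^4$, then $N_f=N_g$ implies that
$f$ and $g$ are isovalent.
\end{thm}

The proof counts points on curves such as $f(X)=g(Y)$. Their genus is
typically of order $n^2$, so the count gives no information once $p$ is much
smaller than $n^4$. We know of no published improvement of the exponent $4$ in
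this problem, even when $f$ is in general position.

In this paper we lower the exponent to $3$. Recall that a polynomial of degree
$n$ is \emph{Morse} if it has $n-1$ distinct critical values in the algebraic
closure. This is a Zariski-open condition, and $X^n+X$ satisfies it whenever
$2\le n<p$.

\begin{thm}\label{intro1}
Let $f\in\F_p[X]$ be a Morse polynomial of degree $n\ge2$, where $p>4n^3$. If
$g\in\F_p[X]$ has degree at most $n$ and $N_g=N_f$, then $g(X)=f(aX+b)$ for
some $a\in\F_p^*$ and $b\in\F_p$.
\end{thm}

Nothing is assumed about $g$ apart from the bound on its degree. The proof uses
only about $2n^2$ of the power sums $\sum_a f(a)^j$. As a consequence we
determine the degree of the algebraic number $S(f)$ in the same range
(Corollary~\ref{degree}).

Without the Morse hypothesis there are other solutions of $N_f=N_g$. For
instance, one can compose a fixed polynomial with two different permutation
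polynomials. Our second result covers such pairs. Write $\ell(f)$ for the least
common multiple of $\deg f$ and the multiplicities of all roots of all the
polynomials $f(X)-c$ with $c\in\overline{\F}_p$. Write $\ell(f,g)$ for the
least common multiple of $\ell(f)$ and $\ell(g)$.

\begin{thm}\label{intro2}
Let $f,g\in\F_p[X]$ have degree $n\ge2$, and suppose that $p>2n^2\ell(f,g)$.
If $N_f=N_g$, then $f$ and $g$ are isovalent. In particular, this holds for
$p>4n^3$ whenever the derivatives of $f$ and $g$ are squarefree.
\end{thm}

More generally, the threshold is $O(n^3)$ as long as the multiplicities of the
critical points stay bounded. The polynomials may be decomposable, and their
critical values may coincide. We have not been able to remove the dependence
on $\ell(f,g)$, so we do not obtain a cubic threshold for every pair. We also
do not treat nonprime fields, and we do not claim that the exponent $3$ is best
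possible.

We count no points. Instead we compare the power sums of the values of $f$ and
$g$, as in Hermite's criterion~\cite{H} (see also Turnwald~\cite{T}). Their
generating function breaks into blocks of length about $p/n$, and each block is
governed by one irreducible constituent of the monodromy representation. The
link between such constituents and Puiseux expansions at infinity was used by
Pakovich and Muzychuk~\cite{PM} in the polynomial moment problem. We then show
that two different blocks cannot agree in more than $2n^2$ places. In
characteristic zero, a quadratic bound of this kind for polynomial moments is
due to Batenkov and Binyamini~\cite{BB}. Our bound comes from a Wronskian, and
in characteristic $p$ a Wronskian of linearly independent functions can vanish
identically, as is familiar from the work of St\"ohr and Voloch~\cite{SV}. We
control this by combining a height estimate with an elementary form of Cartier
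descent (cf.\ \cite[\S5]{K}).

Throughout, $k:=\overline{\F}_p$, and $f,g\in\F_p[X]$ are nonconstant of degree
at most $n$, where $2\le n<p$. For the basic theory of function fields we refer
to~\cite{St}. Section~\ref{sec iso} contains the main lemmas and the proof of
Theorem~\ref{intro2}, and Section~\ref{sec uniq} contains the proof of
Theorem~\ref{intro1}. The short proof of Theorem~\ref{weil} is recalled in an
appendix.


\section{Isovalence results}\label{sec iso}

We will deduce Theorem~\ref{intro2} from six lemmas. The first three describe
the power sums
\[
s_j(f):=\sum_{a\in\F_p}f(a)^j\in\F_p\qquad(j\ge0),
\]
and the other three bound orders of vanishing.

Put $L:=k\Omega$, $A:=\Gal(\Omega/\F_p(t))$ and $G:=\Gal(L/k(t))$. We regard
$G$ as a normal subgroup of $A$. Since $p>n$, the order of $A$ is prime to $p$,
so $L/k(t)$ is tamely ramified. Let $R_f$ and $R_g$ be the sets of roots of
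$f(X)-t$ and $g(X)-t$. Let $\PP:=k((t^{-1/n!}))$, with the valuation $v$ for
which $v(t)=-1$. On elements of $L$ and $\PP$, a prime denotes $d/dt$. Note
that $v(z')\ge v(z)+1$ for $z\in\PP$.

Suppose that $f$ has degree $d$ and leading coefficient $\alpha$. Let
$\psi\in X+\F_p[[X^{-1}]]$ satisfy $\psi^d=f/\alpha$, and let
$\phi\in U+\F_p[[U^{-1}]]$ be its compositional inverse. The roots of $f(X)-t$
in $\PP$ are
\[
x=\phi(\lambda_xt^{1/d}),
\]
where $\lambda_x$ runs through the solutions in $k$ of $\alpha\lambda^d=1$. The
same applies to $g$, so we may take $L\subset\PP$. Let $\sigma$ be the
automorphism of $\PP$ which raises each coefficient to the $p$-th power. Its
restriction to $\Omega$ lies in the Frobenius coset. Thus that coset is
$\sigma G$, and $A$ is generated by $\sigma$ and $G$.

Define $P_m\in\F_p[X]$ by
\[
\frac1{\phi(U)-X}=\sum_{m\ge1}P_m(X)U^{-m},
\]
so that $P_m$ is monic of degree $m-1$. Put
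\[
E_m(f):=\bigl(d\cdot P_m(x)\,x'\bigr)_{x\in R_f}\in L^{R_f},\qquad
h_m(f):=\sum_{x\in R_f}\lambda_x^{-pm}P_m(x)\,x'\in L.
\]
Writing $\lambda^m$ for the vector $(\lambda_x^m)_x\in k^{R_f}$, we have
\begin{equation}\label{lead}
E_m(f)=t^{m/d-1}\lambda^m+(\text{terms of larger valuation}).
\end{equation}

\begin{lemma}\label{blocks}
In $\PP$ we have
\[
-\sum_{j\ge0}s_j(f)\,t^{-j-1}=\sum_{m\ge1}t^{-pm/d}\,h_m(f),
\]
and the $m$-th term on the right has valuation at least $1+(p-1)m/d$.
\end{lemma}

\begin{proof}
The product $\prod_{x\in R_f}(x^p-x)=\prod_{a\in\F_p}\prod_x(x-a)$ is a nonzero
constant times $\prod_a(t-f(a))$. Taking logarithmic derivatives gives
\[
-\sum_{a\in\F_p}\frac1{t-f(a)}=\sum_{x\in R_f}\frac{x'}{x^p-x}.
\]
The left side is $-\sum_js_j(f)t^{-j-1}$. Since $\phi$ has coefficients in
$\F_p$, we have $x^p=\phi(\lambda_x^pt^{p/d})$, and the definition of $P_m$
turns the right side into the stated series. The bound on the valuations
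follows from~\eqref{lead}.
\end{proof}

We next interpret $h_m(f)$ in terms of the permutation module $V_f:=k^{R_f}$.
Here $\tau\in A$ acts by the linear map $T_\tau$ given by
$(T_\tau u)(x):=u(\tau x)$. The group $G$ contains an element which multiplies
$t^{1/d}$ by a primitive $d$-th root of unity, and
$\lambda^0,\dots,\lambda^{d-1}$ are eigenvectors of this element with distinct
eigenvalues. By Maschke's theorem, $V_f$ is therefore a direct sum of pairwise
nonisomorphic irreducible $G$-modules, each spanned by some of the
$\lambda^m$. Let $W_m(f)$ be the constituent which contains $\lambda^m$. Then
$W_0(f)$ is the trivial constituent, and all the others occur among the
$W_m(f)$ with $0<m<d$. The map $T_\sigma$ permutes the constituents, and we
call a constituent \emph{stable} if $T_\sigma$ preserves it. Since
$T_\sigma\lambda^m=\lambda^{pm}$, we see that $W_m(f)$ is stable if and only if
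it contains $\lambda^{pm}$.

Call a vector $e\in L^{R_f}$ \emph{equivariant} if $\tau(e(x))=e(\tau x)$ for
all $\tau\in G$ and $x\in R_f$. The vectors $E_m(f)$ are examples. Let
$\langle e\rangle$ be the smallest subspace $W$ of $V_f$ with
$e\in L\otimes_kW$. Applying linear forms to $e$ identifies the dual of
$\langle e\rangle$ with the $k$-span of the entries of $e$. If $e$ is
equivariant, then $\langle e\rangle$ is a $G$-submodule of $V_f$, and this
identification respects the action of $G$.

\begin{lemma}\label{const}
If $0<m<d$ then $\langle E_m(f)\rangle=W_m(f)$. Moreover, $h_m(f)\ne0$ if and
only if $W_m(f)$ is stable.
\end{lemma}

\begin{proof}
Let $F_m\in\F_p[X]$ be the polynomial part of $\psi^m$, that is, the $m$-th
Faber polynomial. By definition, $P_m(X)$ is the coefficient of $U^{-1}$ in
$U^{m-1}/(\phi(U)-X)$. Residues are unaffected by the substitution
$U=\psi(Y)$, so $P_m$ is the polynomial part of $\psi^{m-1}\,d\psi/dX$. In
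other words, $mP_m=dF_m/dX$. Thus $E_m(f)=(d/m)F'$, where $F$ is the
equivariant vector $(F_m(x))_x$.

Since $\psi(x)=\lambda_xt^{1/d}$, every entry of $F-t^{m/d}\lambda^m$ has
positive valuation. Let $\pi$ be the $G$-equivariant projection of $V_f$ with
kernel $W_m(f)$. The entries of $\pi F$ are permuted by $G$, are integral over
$k[t]$, and have positive valuation. Their elementary symmetric functions are
thus polynomials in $t$ of positive valuation, and so are zero. Hence
$\pi F=0$, and $E_m(f)\in L\otimes W_m(f)$. As $E_m(f)\ne0$ and $W_m(f)$ is
irreducible, the first assertion follows.

Now $h_m(f)=\gamma_f(E_m(f))$, where $\gamma_f$ is the linear form
\[
\gamma_f(u):=\frac1d\sum_x\lambda_x^{-pm}u(x).
\]
We have $\gamma_f(\lambda^{pm})=1$, and $\gamma_f(\lambda^j)=0$ when
$j\not\equiv pm\pmod d$. So $\gamma_f$ is nonzero on $W_m(f)$ exactly when
$\lambda^{pm}\in W_m(f)$.
\end{proof}

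The next lemma shows that the single function $h_m(f)$ determines the
constituent $W_m(f)$, together with the action of Frobenius on it.

\begin{lemma}\label{match}
Suppose that $\deg f=\deg g=n$ and $0<m<n$. If $h_m(f)=h_m(g)\ne0$, then
$W_m(f)$ and $W_m(g)$ are stable, and they are isomorphic as $A$-modules.
\end{lemma}

\begin{proof}
Stability follows from Lemma~\ref{const}. By the same lemma, the entries of
$E_m(f)$ span an irreducible $G$-submodule of $L$, and so do the entries of
$E_m(g)$. Both submodules contain $h_m(f)$, so they coincide. Hence there is a
linear isomorphism $\Theta\colon W_m(f)\to W_m(g)$ with
$\Theta E_m(f)=E_m(g)$. Both vectors are equivariant, so $\Theta$ commutes with
$G$. Since $T_\sigma\Theta T_\sigma^{-1}$ also commutes with $G$, Schur's lemma
gives $\Theta T_\sigma=c\,T_\sigma\Theta$ for some $c\in k^*$. We must show
that $c=1$.

Let $\mu^m\in V_g$ be the analogue of $\lambda^m$. Comparing leading terms by
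means of~\eqref{lead} gives $\Theta\lambda^m=\mu^m$. The equality
$h_m(f)=h_m(g)$ says that $\gamma_g\Theta=\gamma_f$ on $W_m(f)$. Therefore
\[
1=\gamma_f(\lambda^{pm})=\gamma_g(\Theta T_\sigma\lambda^m)
=c\,\gamma_g(T_\sigma\mu^m)=c\,\gamma_g(\mu^{pm})=c.\qedhere
\]
\end{proof}

We turn to orders of vanishing. Let $R$ be the disjoint union of $R_f$ and
$R_g$, and use the above terminology for vectors in
$L^R=L^{R_f}\oplus L^{R_g}$. An $L$-subspace of $L^R$ is \emph{invariant} if it
is preserved by the semilinear maps $e\mapsto T_\tau^{-1}(\tau e)$ for
$\tau\in G$, where $\tau$ acts on each entry. By Galois descent, this holds if
and only if the subspace has a basis of equivariant vectors.

The valuation of a vector means the least valuation of its entries. If $M$ is a
subspace of $L^R$, and $w$ is the vector of maximal minors of a basis of $M$,
then the \emph{height} of $M$ is
\[
H(M):=-\frac1{|G|}\sum_{\mathfrak p}\operatorname{ord}_{\mathfrak p}(w),
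\]
where $\mathfrak p$ runs over the places of $L/k$. We put $H(0):=0$. The height
does not depend on the basis. It is nonnegative, and it vanishes if and only if
$M$ has a basis in $k^R$.

For each $c\in k$ fix a valuation $v_c$ of $L$ with $v_c(t-c)=1$, and put
$v_\infty:=v$. If $w$ comes from a basis of equivariant vectors, then $G$
permutes the entries of $w$ up to sign, so
\begin{equation}\label{height}
H(M)=-\sum_{c\in k\cup\{\infty\}}v_c(w).
\end{equation}

\begin{lemma}\label{descent}
Let $M\subset L^R$ be an invariant subspace which is closed under
differentiation. Then $M$ has a basis with entries in $L^p$, and $H(M)$ is an
integer multiple of $p/\ell(f,g)$. If $M\subset L^{R_f}$, then $H(M)$ is an
integer multiple of $p/\ell(f)$.
\end{lemma}

\begin{proof}
Take the basis of $M$ in reduced echelon form. The derivative of a basis vector
lies in $M$ and vanishes in all pivot positions, so it is zero. Hence all
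entries of this basis lie in $L^p$. Their $p$-th roots form a basis of the
space $M_0$ of vectors whose entrywise $p$-th power lies in $M$. The space
$M_0$ is invariant, and $H(M)=pH(M_0)$.

Compute $H(M_0)$ from~\eqref{height}, using an equivariant basis. The entry of
an equivariant vector at $x\in R$ is fixed by the stabilizer of $x$, and so
lies in $k(x)$. By Abhyankar's lemma, all ramification indices of the
compositum of the fields $k(x)$ over $k(t)$ divide $\ell(f,g)$. If only the
roots $x\in R_f$ are used, they divide $\ell(f)$. So every term
of~\eqref{height} lies in $\ell(f,g)^{-1}\Z$, or in $\ell(f)^{-1}\Z$ in the
second case.
\end{proof}

For the next two lemmas, fix $m$ with $1\le m\le\min(\deg f,\deg g)$, and put
\[
e:=(E_m(f),E_m(g))\in L^R.
\]
Let $M$ be the $L$-span of $e,e',e'',\dots$, and let $\rho:=\dim M$. Then $M$
is invariant and closed under differentiation. The equivariant vectors
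$e,e',\dots,e^{(\rho-1)}$ form a basis of $M$. We take them as the rows of a
matrix, and let $w$ be the vector of its maximal minors. By~\eqref{lead},
\begin{equation}\label{rows}
v(e^{(i)})\ge i\qquad(i\ge0).
\end{equation}
Finally, put $B:=(n-1)(2n-1)$, so that $B<2n^2$.

\begin{lemma}\label{budget}
We have $H(M)\le B+\binom\rho2-v(w)$. In particular, $H(M)\le B$.
\end{lemma}

\begin{proof}
Since $m<p$, we can write $e=F'$, where $F$ is equivariant and its entry at
each $x\in R$ is a polynomial in $x$. Fix $c\in k$, and let $\tau$ generate the
inertia group of $v_c$. Let $\delta_c$ be $|R|$ minus the number of cycles of
$\tau$ on $R$. This is the number of critical points of $f$ and of $g$ above
$c$, counted with multiplicity, so $\sum_{c\in k}\delta_c\le2n-2$.

A constant change of coordinates does not alter $v_c(w)$, so we may use
coordinates in which $T_\tau$ is diagonal. All coordinates of $F$ are integral
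at $v_c$. All but $\delta_c$ of them are fixed by $\tau$, and hence are power
series in $t-c$, whose derivatives are again integral. Differentiation lowers
$v_c$ by at most $1$, so in the remaining $\delta_c$ columns of our matrix
every entry has valuation at least $-\rho$. Thus $v_c(w)\ge-\delta_c\rho$, and
\eqref{height} gives
\[
H(M)\le(2n-2)\rho-v(w).
\]
The largest value of $(2n-2)\rho-\binom\rho2$ for integral $\rho$ is $B$,
which proves the first assertion. The second follows because
$v(w)\ge\binom\rho2$ by~\eqref{rows}.
\end{proof}

\begin{lemma}\label{zero}
In each of the following cases, $v(z)\le B$.
\begin{enumerate}
\item[(a)] $H(M)=0$, and $z$ is a nonzero $k$-linear combination of the entries
of $e$.
\item[(b)] $M$ contains $L\otimes\langle E_m(f)\rangle$, and
$z=z_1+\theta z_2$. Here $z_1$ is a nonzero $k$-linear combination of the
entries of $E_m(f)$, while $z_2$ is a $k$-linear combination of the entries of
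$E_m(g)$, and $\theta\in\PP$ satisfies $\theta'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that, after a constant change of coordinates, each nonzero maximal
minor equals a determinant whose first column is $(z^{(i)})_{0\le i<\rho}$ and
whose other columns belong to our matrix. Then~\eqref{rows} gives
$v(w)\ge v(z)+\binom\rho2$, and Lemma~\ref{budget} gives
$0\le H(M)\le B-v(z)$.

In case (a) we have $M=L\otimes\langle e\rangle$. So we can choose coordinates
in which $e=(z,e_2,\dots,e_\rho,0,\dots,0)$, and the claim is clear.

In case (b), put $r:=\dim\langle E_m(f)\rangle$, and choose coordinates on
$V_f$ in which $E_m(f)=(z_1,e_2,\dots,e_r,0,\dots,0)$. By hypothesis, $M$ is
the direct sum of $L\otimes\langle E_m(f)\rangle$ and a subspace of $L^{R_g}$
of dimension $\rho-r$. Hence the columns indexed by $R_g$ have rank $\rho-r$. A
nonzero maximal minor must therefore use the first $r$ columns, together with
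$\rho-r$ columns which span all those indexed by $R_g$. The column
$(z_2^{(i)})_i$ lies in the span of the latter. Adding $\theta$ times this
column to the first column leaves the minor unchanged. Since $\theta'=0$, the
new first column is $(z^{(i)})_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro2}]
We claim that $h_m(f)=h_m(g)$ for $0<m<n$. If not, take the least $m$ for which
$z:=h_m(f)-h_m(g)$ is nonzero. Since $N_f=N_g$, all power sums of $f$ and $g$
agree. Lemma~\ref{blocks} then gives
\[
v(z)\ge1+\frac{(p-1)(m+1)}n-\frac{pm}n\ge\frac pn>2n^2,
\]
where the last step uses $\ell(f,g)\ge n$. Form $M$ with this value of $m$. By
Lemma~\ref{budget} we have $H(M)\le B<p/\ell(f,g)$, so $H(M)=0$ by
Lemma~\ref{descent}. Now Lemma~\ref{zero}(a) gives $v(z)\le B<2n^2$, and this
contradiction proves the claim.

By Lemmas~\ref{const} and~\ref{match}, every stable constituent of $V_f$ is
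$A$-isomorphic to a stable constituent of $V_g$, and conversely. Neither module
has repeated constituents, so this correspondence is a bijection. The trace of
an element of $\sigma G$ on $V_f$ or $V_g$ is the sum of its traces on the
stable constituents. Hence its numbers of fixed points on $R_f$ and on $R_g$
are congruent modulo $p$. Both numbers lie between $0$ and $n$, so they are
equal.

If the derivatives of $f$ and $g$ are squarefree, then $\ell(f,g)$ divides
$2n$, which gives the last assertion of the theorem.
\end{proof}

\begin{remark}
The number $\ell(f,g)$ was needed only to pass from $H(M)\le B$ to $H(M)=0$.
Any other proof of this implication for $p\gg n^3$ would give a cubic threshold
for all pairs of degree $n$. The same step confines us to prime fields: over
$\F_q$ the blocks in Lemma~\ref{blocks} have length about $q/n$, but
Lemma~\ref{descent} still supplies only a factor $p$.
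\end{remark}


\section{Uniqueness results}\label{sec uniq}

Theorem~\ref{intro1} is a consequence of the following sharper statement. (If
$N_g=N_f$ then $g$ is nonconstant, since $N_f$ takes no value larger than $n$.)

\begin{thm}\label{gen}
Let $f\in\F_p[X]$ be Morse of degree $n\ge2$, where $p>4n^3$, and let
$g\in\F_p[X]$ be nonconstant of degree at most $n$. If $s_j(f)=s_j(g)$ for all
$j\le p/n+2n^2$, then $g(X)=f(aX+b)$ for some $a\in\F_p^*$ and $b\in\F_p$.
\end{thm}

Both power sums vanish for $j<(p-1)/n$, so the hypothesis concerns at most
$2n^2+1$ consecutive exponents. Theorem~\ref{intro2} does not apply directly,
since we know nothing about $\ell(g)$. The main step of the proof is to show
that $g$ must be Morse as well.

\begin{proof}
Put $d:=\deg g$ and $\theta:=t^{p/n-p/d}$. This is a $p$-th power in $\PP$, so
$\theta'=0$. Let
\[
z:=h_1(f)-\theta\,h_1(g).
\]
Subtract the identities of Lemma~\ref{blocks} for $f$ and $g$, and multiply by
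$t^{p/n}$. By hypothesis, the left side then has valuation greater than $2n^2$.
The terms with $m\ge2$ have valuation at least $1+(p-2)/n$. Hence
\begin{equation}\label{small}
v(z)>2n^2>B.
\end{equation}

The inertia groups at the finite places generate $G$, because the affine line
has no nontrivial tame unramified cover. Since $f$ is Morse, $G$ thus acts on
$R_f$ as a transitive group generated by transpositions, that is, as the full
symmetric group. So $W:=W_1(f)$ is the space of vectors with sum zero. It is
stable, and Lemma~\ref{const} gives $h_1(f)\ne0$.

Form $e$, $M$ and $w$ with $m=1$. Let $K:=M\cap L^{R_f}$, and let $\overline M$
be the projection of $M$ to $L^{R_g}$. We first show that $K=0$. Extend a basis
of $K$ to a basis of $M$. The resulting matrix is block triangular, so its
maximal minors include all products of a maximal minor for $K$ with one for
$\overline M$. It follows that $H(K)+H(\overline M)\le H(M)$. By
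Lemma~\ref{budget},
\[
H(K)\le B<\frac p{2n}\le\frac p{\ell(f)}.
\]
The space $K$ is invariant and closed under differentiation, so $H(K)=0$ by
Lemma~\ref{descent}. Also $K\subset L\otimes W$, and $W$ is irreducible. Hence
$K$ is either $0$ or $L\otimes W$. In the second case Lemma~\ref{zero}(b)
contradicts~\eqref{small}. Thus $K=0$.

Next we show that every critical value $c\in k$ of $f$ is a critical value of
$g$. Suppose that $c$ is not. Then the inertia group of $v_c$ is generated by
an involution $\tau$ which interchanges two roots $x_1,x_2\in R_f$ and fixes
the other elements of $R$. Moreover,
\begin{equation}\label{local}
v_c(x_1'-x_2')=-\tfrac12,\qquad v_c(y')\ge0\quad(y\in R_g).
\end{equation}
Let $\overline w$ consist of those entries of $w$ which involve only columns
from $R_g$. Since $K=0$, this is the vector of maximal minors of an equivariant
basis of $\overline M$. We have $v_b(\overline w)\ge v_b(w)$ for every
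$b\in k\cup\{\infty\}$, so~\eqref{height} yields
\[
0\le v_c(\overline w)-v_c(w)\le H(M)-H(\overline M)\le B<p/2.
\]
By Lemma~\ref{descent}, the ratios of the nonzero entries of $w$ lie in $L^p$,
and so their valuations at $v_c$ lie in $(p/2)\Z$. Therefore
$v_c(\overline w)=v_c(w)$.

Choose a set $Y\subset R_g$ of $\rho$ columns whose minor has valuation
$v_c(w)$. There are unique $\beta_y\in L$ such that
\begin{equation}\label{cramer}
u(x_1)-u(x_2)=\sum_{y\in Y}\beta_y\,u(y)\qquad\text{for all }u\in M.
\end{equation}
By Cramer's rule, $\beta_y\in L^p$ and $v_c(\beta_y)\ge0$. Apply $\tau$
to~\eqref{cramer}, with $u$ running through an equivariant basis of $M$. The
left side changes sign, while each $u(y)$ is fixed. Uniqueness gives
$\tau\beta_y=-\beta_y$. As $\tau$ acts trivially on the residue field, we get
$v_c(\beta_y)>0$, and hence $v_c(\beta_y)\ge p/2$. Now take $u=e$
in~\eqref{cramer}. By~\eqref{local}, the left side has valuation $-1/2$ and the
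right side has valuation at least $p/2$, which is absurd.

So $g$ has at least $n-1$ distinct critical values. It follows that $d=n$ and
$\theta=1$, that $g$ is Morse, and that $\ell(f,g)$ divides $2n$.
Lemmas~\ref{descent} and~\ref{budget} now give $H(M)=0$. By
Lemma~\ref{zero}(a) and~\eqref{small}, we have $z=0$. Then Lemma~\ref{match}
shows that $W_1(f)\cong W_1(g)$, so $V_f\cong V_g$ as $A$-modules.

Since $A$ acts faithfully on $R$, it acts faithfully on each of $R_f$ and
$R_g$, and so each action identifies $A$ with $S_n$. Every element has the same
number of fixed points in the two actions, because these numbers are congruent
modulo $p$ and at most $n$. The two identifications therefore differ by an
automorphism of $S_n$ which preserves the set of transpositions, and such an
automorphism is inner. Hence some $x\in R_f$ and $y\in R_g$ have the same
stabilizer in $A$, which means that $\F_p(x)=\F_p(y)$. In this field $t$ has a
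single pole, which is the unique pole of both $x$ and $y$. Thus $x=ay+b$ with
$a\in\F_p^*$ and $b\in\F_p$, and $g(y)=t=f(ay+b)$.
\end{proof}

Here are two consequences for Weil sums.

\begin{cor}\label{sums}
Let $f\in\F_p[X]$ be Morse of degree $n\ge2$, where $p>4n^3$, and let
$g\in\F_p[X]$ have degree at most $n$. Then $S(g)=S(f)$ if and only if
$g(X)=f(aX+b)$ for some $a\in\F_p^*$ and $b\in\F_p$.
\end{cor}

\begin{proof}
The equality $S(g)=S(f)$ holds exactly when $N_g-N_f$ is constant. Both $N_g$
and $N_f$ have sum $p$, so the constant is zero, and Theorem~\ref{intro1}
applies. The converse is clear.
\end{proof}

In the next statement we assume that $f$ has no term of degree $n-1$. This can
be arranged by translating $X$, which does not change $S(f)$.

\begin{cor}\label{degree}
Let $f\in\F_p[X]$ be Morse of degree $n\ge2$, with no term of degree $n-1$, and
let $p>4n^3$. Let $\delta$ be the greatest common divisor of $p-1$ and all the
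numbers $n-j$ for which $f$ has a term of degree $j$. Then
\[
[\Q(S(f)):\Q]=\frac{(p-1)\gcd(\delta,n)}{\delta}.
\]
\end{cor}

\begin{proof}
The conjugates of $S(f)$ are the sums $S(cf)$ with $c\in\F_p^*$. By
Corollary~\ref{sums}, we have $S(cf)=S(f)$ if and only if $cf(X)=f(aX+b)$ for
some $a\in\F_p^*$ and $b\in\F_p$. The coefficient of $X^{n-1}$ shows that
$b=0$. The other coefficients then say that $c=a^n$ and $a^\delta=1$. So the
stabilizer of $S(f)$ in $\F_p^*$ has order $\delta/\gcd(\delta,n)$.
\end{proof}


\appendix
\section*{Appendix}

For comparison, we recall the standard argument which leads to the exponent
$4$.

\begin{proof}[Proof of Theorem~\ref{weil}]
For $\tau\in A$, let $\chi_f(\tau)$ and $\chi_g(\tau)$ be the numbers of fixed
points of $\tau$ on $R_f$ and $R_g$. The polynomial $f(X)-g(Y)$ is squarefree,
and its irreducible factors over $k$ correspond to the orbits of $G$ on
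$R_f\times R_g$. The factors defined over $\F_p$ correspond to the orbits
preserved by $\sigma$, and the number $a(f,g)$ of these orbits is the mean
value of $\chi_f\chi_g$ on $\sigma G$. Apply Weil's bound for possibly singular
plane curves~\cite{LY} to these factors, and B\'ezout's theorem to the
remaining factors and to the intersections. This gives
\[
\sum_{c\in\F_p}N_f(c)N_g(c)=a(f,g)\,p+O(n^2\sqrt p),
\]
with an absolute implied constant. The same holds for the pairs $(f,f)$ and
$(g,g)$. If $N_f=N_g$, it follows that the integer $a(f,f)-2a(f,g)+a(g,g)$ is
$O(n^2/\sqrt p)$, and so it vanishes when $p>Cn^4$. This integer is the mean
value of $(\chi_f-\chi_g)^2$ on $\sigma G$. Hence $f$ and $g$ are isovalent.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AFH} W. Aitken, M. D. Fried and L. M. Holt, \emph{Davenport pairs over
finite fields}, Pacific J. Math. \textbf{216} (2004), 1--38.

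\bibitem{BB} D. Batenkov and G. Binyamini, \emph{Uniform upper bounds for the
cyclicity of the zero solution of the Abel differential equation},
J. Differential Equations \textbf{259} (2015), 5769--5781.

\bibitem{Fi} B. Fisher, \emph{Distinctness of Kloosterman sums}, Contemp. Math.
\textbf{133} (1992), 81--102.

\bibitem{F1} M. Fried, \emph{The field of definition of function fields and a
problem in the reducibility of polynomials in two variables}, Illinois J. Math.
\textbf{17} (1973), 128--146.

\bibitem{F2} M. Fried, \emph{On a theorem of MacCluer}, Acta Arith.
\textbf{25} (1974), 121--126.

\bibitem{H} C. Hermite, \emph{Sur les fonctions de sept lettres}, C. R. Acad.
Sci. Paris \textbf{57} (1863), 750--757.

\bibitem{K} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970),
175--232.

\bibitem{KS} E. Kowalski and K. Soundararajan, \emph{Exponential sums, twisted
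multiplicativity, and moments}, in: Analysis at Large, Springer, 2022.

\bibitem{LY} D. B. Leep and C. C. Yeomans, \emph{The number of points on a
singular curve over a finite field}, Arch. Math. \textbf{63} (1994), 420--426.

\bibitem{PM} F. Pakovich and M. Muzychuk, \emph{Solution of the polynomial
moment problem}, Proc. London Math. Soc. (3) \textbf{99} (2009), 633--657.

\bibitem{St} H. Stichtenoth, \emph{Algebraic Function Fields and Codes},
2nd ed., Springer, 2009.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and
curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986),
1--19.

\bibitem{T} G. Turnwald, \emph{A new criterion for permutation polynomials},
Finite Fields Appl. \textbf{1} (1995), 64--82.

\bibitem{W} D. Wan, \emph{Minimal polynomials and distinctness of Kloosterman
sums}, Finite Fields Appl. \textbf{1} (1995), 189--203.

\end{thebibliography}

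\end{document}
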